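\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\providecommand{\C}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sm}{\mathsf m}
\newcommand{\sn}{\mathsf n}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

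\title[Toric gravitational instantons are solitons]{A direct proof that toric gravitational instantons are solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Andersson, Dahl and Nilsson proved that a simply connected toric gravitational instanton with a finite, non-zero number of fixed points is a Belinski--Zakharov soliton on flat space. We give a short proof, which starts from the instanton and constructs its dressing matrix. A curvature bound of Li and Sun controls the monodromy of the linear system and forces it to be rational in the spectral parameter, with simple poles. The two eigenvectors of the monodromy give the dressing matrix, the number of poles and the Hankel formula for the Gram matrix.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
The vacuum equations for metrics with two commuting Killing fields have an infinite-dimensional group of hidden symmetries. Geroch, who found it, expected that every such metric with vanishing twist constants can be reached locally from flat space \cite{Ger}. Hauser and Ernst confirmed this near the axis of a stationary axisymmetric spacetime \cite{HE}. The transformations that are rational in the spectral parameter can be carried out by linear algebra, and they produce the solitons of Belinski and Zakharov \cite{BZ1,BZ2}. Andersson, Dahl and Nilsson \cite{ADN} recently obtained a global, solitonic version of Geroch's conjecture in Riemannian signature. The purpose of this paper is to give a short proof of their theorem.

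A \emph{gravitational instanton} is an oriented Ricci-flat Riemannian $4$-manifold that is complete and non-compact, and whose curvature decays quadratically with the distance from a point. It is \emph{toric} if the torus $T^2$ acts on it effectively, by isometries and with connected stabilisers. A \emph{gravitational soliton} is a toric metric that arises by finitely many soliton transformations from $\R^4$, if its end is ALE, or from $\R^3\times S^1$, if its end is ALF or AF. The precise notions are in Definitions~\ref{def:ends} and~\ref{def:soliton}.

\begin{mainthm}[Andersson--Dahl--Nilsson]\label{thm:main}
Let $(M,g)$ be a simply connected toric gravitational instanton with $n$ fixed points, $1\le n<\infty$. Then its end is ALE, ALF$^\pm$ or AF$_\beta$, and $g$ is a gravitational soliton.
\end{mainthm}

We also prove the detailed form \cite[Thm.~10.1]{ADN}, which gives the number of poles and expresses the rod structure through Hankel determinants of a positive measure. It is Theorem~\ref{thm:full} below, where we include the Hankel formula of \cite{ADN} for the Gram matrix. We do not treat the further results of that paper, such as the formula for the conformal factor and the extension to conical singularities.

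As in \cite{ADN}, the global Weyl coordinates and the type of the end come from work of Li and Sun \cite{LS2}. We use the same three statements, collected in Theorem~\ref{thm:LS}. From the theory of integrable systems we need only the compatibility of the Belinski--Zakharov linear system.

The proof in \cite{ADN} goes from the solitons to the instanton. It factorises the soliton determinants (see also \cite{Aks}), analyses the resulting metrics on the axis and at infinity, and reaches the ALF and AF cases by sending a pole to infinity. A degree argument then shows that every rod structure occurs, and a uniqueness theorem for harmonic maps identifies the instanton with a soliton. None of these steps is needed here.

The opposite direction, from the metric to its spectral data, has a long history. Varzugin \cite{Var}, Neugebauer and Hennig \cite{NH}, and Lucietti and Tomlinson \cite{LT} integrate the linear system of a black hole along the boundary of the orbit space. The monodromy about the branch points underlies Alekseev's transform \cite{Ale}, and the leaves of \S\ref{subsec:lax} are the points of the reduced twistor space of Woodhouse and Mason \cite{WM}. We borrow all three ideas. The closest work is that of Dunajski, Mason and Tod \cite{DMT}. They show that the twistor patching matrix of a toric ALE or ALF instanton is rational with simple poles, using the Ward correspondence, a local analysis at the fixed points that builds on \cite{FW}, and the asymptotics of the metric. They then recover the metric by a Riemann--Hilbert splitting. As they point out, their construction does not dress a seed, so it gives a different representation from that of Theorem~\ref{thm:main}.

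The main new idea is that one estimate replaces the analysis at the fixed points and at infinity. The orbit space has non-positive curvature, and this says that the normalised Gram matrix is a $1$-Lipschitz map between hyperbolic planes. Integrating the linear system along a hyperbolic geodesic then bounds its monodromy $L$ by
\[
\|L\|\le\frac{1+|t|}{1-|t|},
\]
where $t$ is the spectral parameter, taken in the unit disc. The monodromy continues across the unit circle except at finitely many points, and by the estimate these are at most simple poles. So $L$ is rational, and its eigenvectors give two solutions of the linear system that are Laurent polynomials. We multiply one of them by a scalar polynomial to make their degrees equal, which accounts for the phantom solitons of \cite{CT,Chen}. Their difference and sum are then, up to scalar factors, the columns of the dressing matrix. All asymptotic types are handled together.

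In \S\ref{sec:toric} we collect the geometric facts, and in \S\ref{sec:bz} we set up the linear system and the solitons. \S\ref{sec:mono} contains the estimate and constructs the two solutions. In \S\ref{sec:hankel} we read off from them the measure and the type of the end. The theorem is proved in \S\ref{sec:proof}, and \S\ref{sec:examples} gives examples.

\section{Toric Ricci-flat metrics}\label{sec:toric}
This section provides the two properties of the Gram matrix on which the proof rests, a gradient bound (Proposition~\ref{prop:grad}) and its form along a rod (Lemma~\ref{lem:rod}). Throughout, $(M,g)$ is as in Theorem~\ref{thm:main}.

\subsection{The orbit space and the end}
Let $X_v$ be the Killing field of an element $v$ of the Lie algebra $\mathfrak t$ of $T^2$. Fix a basis of $\mathfrak t$, with dual angles $\varphi^0,\varphi^1$, and let $G$ be the Gram matrix of its Killing fields.

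The following facts are standard \cite[\S2]{LS1}, \cite[Ch.~II, Cor.~6.3]{Bre}. The orbit space $\cB$ is a simply connected surface with boundary and corners. Its interior $\cB^\circ$ consists of the free orbits, and its corners are the fixed points. Along each edge the stabiliser is one circle, and adjacent edges have different circles. The planes orthogonal to the orbits are integrable, so $g=G_{ab}\,d\varphi^ad\varphi^b+\hat g$ with a metric $\hat g$ on $\cB^\circ$. The function $\rho=\sqrt{\det G}$ is harmonic for $\hat g$, and
\begin{equation}\label{eq:field}
d\bigl(\rho\star dG\,G^{-1}\bigr)=0 .
\end{equation}
Let $z$ be a harmonic conjugate of $\rho$, with the sign for which $d\rho\wedge dz\wedge d\varphi^0\wedge d\varphi^1\ge0$. We shall make only changes of basis of determinant $1$, which preserve $\rho$ and $z$. The matrix $\Phi=G/\rho$ lies in the hyperbolic plane of positive definite matrices of determinant $1$, whose metric is $\frac12\tr\bigl((\Phi^{-1}d\Phi)^2\bigr)$.

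\begin{definition}[{\cite[Def.~4.30]{LS1}}]\label{def:ends}
An end is \emph{asymptotic} to a toric model if an equivariant, orientation-preserving diffeomorphism identifies it with the end of the model so that, for some $\delta>0$ and all $k\ge0$, the $k$-th derivatives of the difference of the metrics are $O(\mathrm{dist}^{-k-\delta})$. The end is \emph{ALE} if a finite cover of it is asymptotic to $\R^4$, and \emph{ALF$^\pm$} if a finite cover is asymptotic to Taub--NUT with one of its two orientations. It is \emph{AF$_\beta$} if it is asymptotic to the quotient of $\R^3\times\R$ by a screw motion with twist $\beta$.
\end{definition}
We use only two properties of these ends, which are visible in the models.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E1} On an ALE end, $|X_v|$ is unbounded for every $v\ne0$.
\item\label{E2} On an ALF or AF end, the $v$ with $|X_v|$ bounded form a line $\ell_\infty$, and every $|X_v|$ is bounded along the two unbounded edges of $\cB$. These edges have equal stabilisers for AF and different stabilisers for ALF.
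\end{enumerate}

\subsection{The gradient bound}
Let $\cK$ be the Gaussian curvature of $\hat g$, and put $u=\log\rho$, $h=\frac12|du|_{\hat g}^2$ and $\cE=\frac14|d\Phi|_{\hat g}^2$. The next theorem consists of \cite[Prop.~2.5 and Lemma~3.1]{LS2}, \cite[Lemma~A.17]{LS2} and \cite[Thm.~A.4]{LS2}. We state them as they are quoted in \cite[\S3.2]{ADN}, dropping two non-negative terms in (i).

\begin{theorem}[Li--Sun]\label{thm:LS}
For $(M,g)$ as in Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}
\item On $\cB^\circ$ we have $\cE=\cK+h/2$. Where $\cE>0$, the operator $\mathcal D=\cE\Delta_{\hat g}+\frac32h\langle du,d\,\cdot\,\rangle$ satisfies $\mathcal D\cK\ge3\cK^2(2h+\cK)$.
\item If $\cK\le0$, then $\xi=z+i\rho$ is a conformal diffeomorphism of $\cB^\circ$ onto the open upper half-plane $\Hb$, and it extends to a homeomorphism of $\cB$ onto $\Hb\cup\R$.
\item If the conclusion of \textup{(ii)} holds, then the end of $M$ is ALE, ALF$^\pm$ or AF$_\beta$.
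\end{enumerate}
\end{theorem}

The inequality $\cK\le0$ is also due to Li and Sun, and it is proved under our hypotheses in \cite[\S3.2]{ADN}. We shorten the argument by using $\log\rho$ as a barrier, so that no expansion at the boundary is needed.

\begin{proposition}\label{prop:grad}
We have $\cK\le0$. Hence the conclusions of Theorem~\ref{thm:LS}\textup{(ii),(iii)} hold, and for the Euclidean metric on $\Hb$
\begin{equation}\label{eq:grad}
|d\Phi|\le1/\rho .
\end{equation}
\end{proposition}
\begin{proof}
By O'Neill's formula $\cK$ is a sectional curvature of $g$, so it is bounded and tends to $0$ at infinity. Suppose that $\cK(p)>k>0$. The set $\{\cK\ge k\}$ is relatively compact in $\cB$, and after subtracting a constant from $u$ we have $u\le0$ on it. Choose $0<\delta<k$ with $\cK(p)+\delta u(p)>k$. Since $u\to-\infty$ at $\partial\cB$, the function $\cK+\delta u$ attains its maximum over this set at a point of $\cB^\circ$. There $\cK>k$, so the point is a local maximum. But $\Delta_{\hat g}u=-2h$ gives $\mathcal Du=2h(h-\cK)$, so at that point
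\[
\mathcal D(\cK+\delta u)\ge3\cK^3+2h\cK(3\cK-\delta)>0,
\]
a contradiction. Finally, $\cK\le0$ means $|d\Phi|\le|du|$, which is \eqref{eq:grad}.
\end{proof}

\subsection{Rods}\label{subsec:rods}
We identify $\cB$ with $\Hb\cup\R$. The fixed points become the \emph{turning points} $w_1<\dots<w_n$ on the \emph{axis} $\R$, and they cut it into the open \emph{rods} $I_0,\dots,I_n$. On $I_j$ the kernel of $G$ is a fixed line $\ell_j\subset\mathfrak t$, the \emph{rod line}, and $\ell_{j-1}\ne\ell_j$.

Let a line in $\mathfrak t$ turn clockwise from $\ell_0$ to $\ell_1$, and so on up to $\ell_n$, each time by less than $\pi$. For an ALE end, the \emph{degree index} is the integer part of the total angle divided by $\pi$. For an ALF or AF end, it is the number of times the line passes through $\ell_\infty$. This is the integer $r$ of \cite[\S3.3]{ADN}. There the total angle is written as $r\pi+2\arctan(\alpha/2)$, in a frame in which $\ell_0$ and $\ell_n$ have the slopes $\alpha/2$ and $-\alpha/2$, with $\alpha>0$ for ALE and $\ell_\infty$ vertical otherwise.

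The behaviour of $G$ along a rod is well known \cite{Har}. We need only a weak form of it.

\begin{lemma}\label{lem:rod}
In a basis $(v,v')$ of determinant $1$ with $v\in\ell_j$,
\begin{equation}\label{eq:rod}
G=\begin{pmatrix}\rho^2a&\rho^2b\\ \rho^2b&f\end{pmatrix},\qquad af-\rho^2b^2=1,
\end{equation}
where $a,b,f$ are smooth in $(\rho,z)$ up to $I_j$. On $I_j$ the function $f$ is positive, and it tends to $0$ at the finite end points.
\end{lemma}
\begin{proof}
Let $\Sigma\subset M$ be the surface over $I_j$. Through a given point of $\Sigma$ choose a small surface $S$ with coordinates $(x,y)$, such that $S\cap\Sigma=\{x=0\}$ is transverse in $\Sigma$ to the orbits and $\partial_x$ is normal to $\Sigma$. Along $S$ we have $X_v=xY$ with $Y$ smooth. At $x=0$ the vector $Y=\nabla_{\partial_x}X_v$ is non-zero and orthogonal to $\Sigma$ and to $\partial_x$, while $X_{v'}$ is non-zero and tangent to $\Sigma$. So $g(X_v,X_v)$ and $g(X_v,X_{v'})$ are smooth multiples of $x^2$, and $\rho=x\,|Y\wedge X_{v'}|$ for $x\ge0$.

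The plane of $Y$ and $X_{v'}$ is transverse to $S$, and $\hat g$ measures the component orthogonal to it, so $\hat g$ is a smooth metric on $S$. Hence $dz=\pm\star d\rho$ is smooth, and $(\rho,z)$ are smooth coordinates on $\{x\ge0\}$. This gives \eqref{eq:rod}. The last assertion holds because $f=|X_{v'}|^2$.
\end{proof}

\section{Belinski--Zakharov solitons}\label{sec:bz}
Here we describe the linear system as a family of flat connections, define the solitons, and give a criterion for a matrix to be a dressing (Lemma~\ref{lem:dress}). The material is essentially classical \cite{BZ1,BZ2}, \cite[Ch.~8]{BV}.

\subsection{The linear system}\label{subsec:lax}
For $\xi\in\Hb$ and $\lambda\in\C^\times=\C\setminus\{0\}$ put
\[
\lambda^*=-\frac{\rho^2}\lambda,\qquad w=z+\frac{\lambda+\lambda^*}2,\qquad t=\frac{\lambda-i\rho}{\lambda+i\rho}.
\]
The substitution $\lambda\mapsto\lambda^*$ fixes $w$ and changes the sign of $t$. A Laurent polynomial in $\lambda$ that is invariant under it is a polynomial in $w$. Moreover $\im w$ has the sign of $\im\lambda$, and
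\begin{equation}\label{eq:squares}
(\lambda-i\rho)^2=2\lambda(w-\xi),\qquad(\lambda+i\rho)^2=2\lambda(w-\bar\xi),\qquad t^2=\frac{w-\xi}{w-\bar\xi}.
\end{equation}
The level sets $S_w\subset\Hb\times\C^\times$ of $w$ are the \emph{leaves}, and the values $\lambda,\lambda^*$ that belong to given $\xi$ and $w$ are the \emph{roots}. For real $w$ the leaf consists of two copies of $\Hb$, with the roots $\mu_w=w-z+|w-\xi|>0$ and $\mu_w^*<0$. For $\im w>0$ it is a double cover of $\Hb$, branched at $\xi=w$.

With $U=\rho\,\partial_\rho G\,G^{-1}$ and $V=\rho\,\partial_zG\,G^{-1}$, the linear system is the equation
\begin{equation}\label{eq:lax}
d\Psi=\cA\Psi,\qquad \cA=\frac{(\rho V-\lambda U)\,dz+(\rho U+\lambda V)\,d\rho}{\lambda^2+\rho^2},
\end{equation}
along the leaves. Its compatibility condition is \eqref{eq:field} \cite{BZ2}. A \emph{solution} means a column $\Psi$ that satisfies \eqref{eq:lax} on a leaf or on a union of leaves. The system is preserved by complex conjugation of $\Psi$ and $\lambda$. A change of basis $G\mapsto Q^TGQ$ acts by $\Psi\mapsto Q^T\Psi$. On a leaf $d\log\lambda=2(\rho\,d\rho-\lambda\,dz)/(\lambda^2+\rho^2)$, and separating the $d\xi$ and $d\bar\xi$ parts gives
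\begin{equation}\label{eq:laxc}
\cA=\tfrac12\,d\log\lambda+\tfrac12\bigl(d\Phi-t^{-1}\partial\Phi-t\,\bar\partial\Phi\bigr)\Phi^{-1},\qquad \tr\cA=d\log\lambda .
\end{equation}
Let $\epsilon=\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$, so that $(G\epsilon)^2=-\rho^2I$.

\begin{lemma}\label{lem:lax}
\leavevmode
\begin{enumerate}
\item On each component of a leaf there is exactly one solution with a given value at a given point.
\item The formula $(\sigma\Psi)(\xi,\lambda^*)=\lambda^{-1}G\epsilon\,\Psi(\xi,\lambda)$ defines an involution $\sigma$ of the solutions on each leaf.
\item Parallel transport along a lift to $S_w$ of a fixed path in $\Hb$ is holomorphic in $w$, as long as the path avoids $w$ and $\bar w$. Along the lifts of a straight segment the transport is bounded, and it tends to $I$ as the segment shrinks to a point of $\Hb$, in both cases uniformly in $w$.
\item Let $\Psi$ be a solution on all leaves with large $|w|$, and let $k$ be an integer. If $\lambda^{-k}\Psi(\xi,\lambda)$ has a limit as $\lambda\to\infty$ for one $\xi$, then it has the same limit for every $\xi$.
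\end{enumerate}
\end{lemma}
\begin{proof}
(i) This is clear for real $w$. For $\im w>0$, the coordinate $x=t\sqrt{w-\bar\xi}$ satisfies $\xi=w-x^2$ and identifies $S_w$ with the star-shaped domain $\{\im x^2<\im w\}$. Since $t^{-1}d\xi=-2\sqrt{w-\bar\xi}\,dx$, the flat connection \eqref{eq:laxc} is smooth at the branch point too. The case $\im w<0$ follows by conjugation.

(ii) The matrix $J=\Phi\epsilon$ has $J^2=-I$, so it anticommutes with $dJ\,J^{-1}=d\Phi\,\Phi^{-1}$. By \eqref{eq:laxc}, $(\rho/\lambda)J\Psi$ therefore satisfies the system with $(\lambda^*,-t)$ in place of $(\lambda,t)$. Also $\sigma^2=1$, since $\lambda\lambda^*=-\rho^2$.

(iii) The first assertion is the holomorphic dependence of a linear differential equation on a parameter. The others follow from Gr\"onwall's inequality. Indeed, over a compact subset of $\Hb$, \eqref{eq:squares} and \eqref{eq:lax} give $|\cA|\le C(1+|\xi-w|^{-1/2}+|\xi-\bar w|^{-1/2})\,|d\xi|$.

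(iv) Along a fixed segment the large root is $2w+O(1)$, and for this root $\cA=O(1/w)$.
\end{proof}

\begin{lemma}[the system on a rod]\label{lem:axis}
Near a point $z\ne w$ of a rod, take the root that equals $2(w-z)$ on the axis. Then $\cA$, and hence every solution, is smooth up to the axis. Along the axis, in the basis of Lemma~\ref{lem:rod}, a solution has the components
\begin{equation}\label{eq:axis}
C(w-z)\qquad\text{and}\qquad C'-C\textstyle\int bf\,dz ,
\end{equation}
with constants $C,C'$.
\end{lemma}
\begin{proof}
Write $G=E\diag(\rho^2,1)$, where $E=\bigl(\begin{smallmatrix}a&\rho^2b\\ b&f\end{smallmatrix}\bigr)$ has determinant $1$. Then $V=\rho\,\partial_zE\,E^{-1}$ and $U=\rho\,\partial_\rho E\,E^{-1}+E\diag(2,0)E^{-1}$ are smooth. On the axis \eqref{eq:lax} becomes $(z-w)\,\partial_z\Psi=\bigl(\begin{smallmatrix}1&0\\ bf&0\end{smallmatrix}\bigr)\Psi$.
\end{proof}

\subsection{Gravitational solitons}
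Let $G_0$ be a symmetric solution of \eqref{eq:field}, the \emph{seed}, and let $\Psi_0$ be a fundamental matrix of its linear system. Choose distinct points $w_1,\dots,w_N$ of the axis, poles $\lambda_k\in\{\mu_k,\mu_k^*\}$, where $\mu_k=\mu_{w_k}$, and constant real rows $\sm_k^0\ne0$. The \emph{dressing} of $G_0$ with these data is
\begin{equation}\label{eq:dress}
\hat G=G_0-\sum_{k,l}\frac{G_0\sm_k^T\,(\Gamma^{-1})_{kl}\,\sm_lG_0}{\lambda_k\lambda_l},\qquad
\Gamma_{kl}=\frac{\sm_kG_0\sm_l^T}{\rho^2+\lambda_k\lambda_l},\qquad \sm_k=\sm_k^0\,\Psi_0(\lambda_k)^{-1}.
\end{equation}

\begin{definition}[{\cite[\S4.3]{ADN}}]\label{def:soliton}
The metric $g$ is a \emph{gravitational soliton} if, in some basis and up to a constant factor, $G$ agrees on all of $\Hb$ with a matrix produced as follows. One starts from the Gram matrix $\diag(\mu_w,\rho^2/\mu_w)$ of $\R^4$ for an ALE end, and from the Gram matrix $\diag(1,\rho^2)$ of $\R^3\times S^1$ for an ALF or AF end. Then one applies finitely many of these operations:
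\begin{enumerate}[label=\textup{(\alph*)}]
\item multiply the two entries of a diagonal matrix by $\mu_w^{\pm1}$ and $\mu_w^{\mp1}$;
\item in an entry of a diagonal matrix, replace a factor $\mu_w$ by $\mu_w^*$, or conversely;
\item dress by \eqref{eq:dress};
\item multiply a matrix dressed with $N$ poles by $\pm\rho^{-N}\prod_k\lambda_k$.
\end{enumerate}
A pole that does not sit at a turning point of $g$ is a \emph{phantom soliton}.
\end{definition}

As in \cite{ADN}, two normal forms suffice. Both read
\begin{equation}\label{eq:normal}
G=\mathrm{const}\cdot\rho^{-2m}\prod_k\lambda_k\cdot\hat G ,
\end{equation}
where $\hat G$ is given by \eqref{eq:dress} with one of the following sets of data:
\[
\begin{array}{lllll}
\text{(I)}&N=2m+1,&G_0=\diag(-1,1),&\Psi_0=I,&\lambda_k=\mu_k^*;\\[2pt]
\text{(II)}&N=2m,&G_0=\diag(1,\rho^2),&\Psi_0=\diag(1,\lambda),&\lambda_k=\mu_k.
\end{array}
\]
Form (II) is obtained from $\R^3\times S^1$ by (c) and (d). Its \emph{BZ parameters} $b_k\in\R\cup\{\infty\}$ are defined by $\sm_k^0\propto(1,b_k)$.

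Form (I) is obtained from $\R^4$. Indeed, (a) produces $\diag(q,\rho^2/q)$ with $q=\mu_1\mu_2^{-1}\mu_3\cdots\mu_N$. Applying (b) to each $\mu_k$, in the entry where it has the exponent $+1$, gives the seed $\pm\rho^{-2m}\prod_k\mu_k^*\cdot\diag(-1,1)$. The linear system of this seed is scalar, so the rows $\sm_k$ have constant directions. The matrix \eqref{eq:dress} depends only on these directions and is homogeneous of degree $1$ in the seed. So dressing this seed gives \eqref{eq:normal}.

The next lemma is the residue computation of Belinski and Zakharov, supplemented by a proof that $\Gamma$ is invertible.

\begin{lemma}[recognising a dressing]\label{lem:dress}
Fix $\xi$, an invertible symmetric matrix $G_0$ and poles $\lambda_k$ as above. Let
\[
\chi(\lambda)=I+\sum_k\frac{\sn_k\sm_k}{\lambda-\lambda_k}
\]
with non-zero columns $\sn_k$ and rows $\sm_k$. If $\chi(\lambda^*)G_0\chi(\lambda)^T$ does not depend on $\lambda$, then $\Gamma$ is invertible and this product equals $\hat G$.
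\end{lemma}
\begin{proof}
The $2N$ numbers $\lambda_k,\lambda_k^*$ are distinct. The residue of the product at $\lambda_k$ vanishes, so
\begin{equation}\label{eq:res}
\chi(\lambda_k^*)G_0\sm_k^T=0,\qquad\text{that is,}\qquad\sum_l\sn_l\Gamma_{lk}=G_0\sm_k^T/\lambda_k .
\end{equation}
Suppose that $\sum_lx_l\Gamma_{lk}=0$ for all $k$, and put $y(\lambda)=\sum_lx_l\sm_l/(\lambda-\lambda_l)$. Then $y(\lambda_k^*)G_0\sm_k^T=0$, so the rational row $y(\lambda^*)G_0\chi(\lambda)^T$ has no pole at $\lambda_k$. By the transpose of \eqref{eq:res} it has none at $\lambda_k^*$. It is finite at $\infty$ and zero at $0$, so it vanishes. Hence $y=0$ and $x=0$, and $\Gamma$ is invertible. Now solve \eqref{eq:res} for the $\sn_l$, and insert them into the value $\chi(0)G_0$ of the product at $\lambda=\infty$.
\end{proof}

\section{The monodromy}\label{sec:mono}
This section is the core of the proof. We show that the monodromy is rational (Proposition~\ref{prop:rational}) and obtain from it two solutions that are Laurent polynomials (Proposition~\ref{prop:poly}).

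\subsection{Rationality}
For non-real $\lambda$ the leaf through $(\xi,\lambda)$ is connected. So there is a unique matrix $L(\xi,\lambda)$, the \emph{monodromy}, such that
\[
(\sigma\Psi)(\xi,\lambda)=L(\xi,\lambda)\,\Psi(\xi,\lambda)
\]
for all solutions on this leaf. At a branch point, where $\lambda=\lambda^*=\pm i\rho$, we have $L=\lambda^{-1}G\epsilon$. Elsewhere $L$ is conjugate to this value by parallel transport, so its eigenvalues are $1$ and $-1$. Also $L(\xi,\bar\lambda)=\overline{L(\xi,\lambda)}$.

\begin{proposition}\label{prop:rational}
For each $\xi\in\Hb$, the monodromy is a real rational function of $\lambda$. Its poles are simple, and they lie among the points $0$, $\infty$ and $\mu_k,\mu_k^*$, $1\le k\le n$.
\end{proposition}
\begin{proof}
\emph{Step 1: non-real $\lambda$.} Let $\im\lambda>0$ and $\lambda\ne i\rho$. A loop at $\xi$ that winds once around $w$ lifts to a path from $(\xi,\lambda)$ to $(\xi,\lambda^*)$, and $L$ is $(\lambda^*)^{-1}G\epsilon$ times the transport along it. So $L$ is holomorphic at $\lambda$, by Lemma~\ref{lem:lax}(iii). The same lemma, applied to the segment from $w$ to $\xi$, shows that $L$ is continuous at $i\rho$. Hence $L$ is holomorphic off the real line.

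\emph{Step 2: crossing a rod.} Let $w_*$ be a point of a rod, and choose $z_-<w_*<z_+$ in that rod. For $w$ near $w_*$, continue the root $2(w-z_\pm)$ along the segment from $z_\pm$ to $\xi$. Let $\lambda_\pm$ be the root at which it arrives, and let $T_\pm(w)$ be the transport, which is defined by Lemma~\ref{lem:axis}. All of these are holomorphic near $w_*$ and real for real $w$. The roots $\lambda_\pm$ have opposite signs at $w_*$, so $\lambda_+=\lambda_-^*$.

If $w$ is not real, Lemma~\ref{lem:axis} applies on all of $[z_-,z_+]$. In the basis of that lemma, the transport from $z_-$ to $z_+$ along the axis is
\[
T_0(w)=\frac1{w-z_-}\begin{pmatrix}w-z_+&0\\-\int_{z_-}^{z_+}bf\,dz&w-z_-\end{pmatrix}.
\]
This matrix too is holomorphic and invertible near $w_*$, and real for real $w$. Therefore
\[
L(\xi,\lambda_\mp)=\lambda_\pm^{-1}G\epsilon\,\bigl(T_+T_0T_-^{-1}\bigr)^{\pm1}
\]
extends holomorphically across both roots of $w_*$. Only the finitely many points in the statement remain.

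\emph{Step 3: the estimate.} Let $\im w>0$, let $\Psi\ne0$ be a solution on $S_w$, and put
\[
y=\Phi^{-1}\Psi,\qquad F=|\lambda|^{-1}\,\bar y^T\Phi\,y,\qquad \beta=|\lambda|^{-1}\,\bar y^Td\Phi\,y .
\]
By \eqref{eq:laxc}, $dF=-\re\bigl(t^{-1}\beta^{1,0}+t\beta^{0,1}\bigr)$. For a tangent vector $X$, the eigenvalues of $\Phi^{-1}d\Phi(X)$ are $\pm|d\Phi(X)|$. So by \eqref{eq:grad} the real $1$-form $\beta$ has Euclidean norm at most $F/\rho$, and
\[
|d\log F|\le\tfrac12\bigl(|t|^{-1}+|t|\bigr)\,ds,\qquad ds=|d\xi|/\rho .
\]
By \eqref{eq:squares}, $|t|^2=\tanh(s/2)$, where $s$ is the hyperbolic distance from $w$. Along the hyperbolic geodesic from $w$ to $\xi$, the right side of the inequality is therefore $2\,d|t|/(1-|t|^2)$. The two lifts of this geodesic join $(\xi,\lambda)$ to $(\xi,\lambda^*)$ through the branch point. Integrating along both gives
\[
F(\xi,\lambda^*)\le\Bigl(\frac{1+|t|}{1-|t|}\Bigr)^2F(\xi,\lambda).
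\]
Let $\|\cdot\|$ be the Hermitian norm defined by $\Phi(\xi)^{-1}$. The matrix $\Phi\epsilon$ preserves it, so $\|L\Psi\|^2=|\lambda|F(\xi,\lambda^*)$, while $\|\Psi\|^2=|\lambda|F(\xi,\lambda)$. Hence
\begin{equation}\label{eq:key}
\|L(\xi,\lambda)\|\le\frac{1+|t|}{1-|t|}\qquad(\im\lambda>0).
\end{equation}

\emph{Step 4: the poles.} At one of the remaining points $\lambda_0$ use the coordinate $\zeta=\lambda-\lambda_0$, or $\zeta=1/\lambda$ if $\lambda_0=\infty$. By \eqref{eq:key} and conjugation, $\|L\|\le C/|\im\zeta|$. The function $\|L\|^{1/2}$ is subharmonic on a punctured disc, and the mean of $|\im\zeta'|^{-1/2}$ over $\{|\zeta'-\zeta|<|\zeta|/2\}$ is $O(|\zeta|^{-1/2})$. So $L=O(1/|\zeta|)$, and $\lambda_0$ is at most a simple pole. Thus $L$ is meromorphic on the sphere.
\end{proof}

\subsection{The two eigenvectors}
\begin{proposition}\label{prop:poly}
There are integers $r,s\ge0$ and nowhere vanishing solutions $\phi,\psi$ on $\Hb\times\C^\times$ with the following properties.
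\begin{enumerate}
\item $\sigma\phi=-\phi$ and $\sigma\psi=\psi$.
\item For each $\xi$ they are real Laurent polynomials in $\lambda$, with exponents in $[-r,r+1]$ and $[-s,s+1]$, respectively. The coefficients of $\lambda^{r+1}$ in $\phi$ and of $\lambda^{s+1}$ in $\psi$ are non-zero and independent of $\xi$.
\item $\det(\phi,\psi)=2\lambda P(w)$, where $P$ is a fixed monic polynomial of degree $r+s$ or $r+s+1$. Its zeros are simple, and they are turning points.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{At one point.} Fix $\xi_0\in\Hb$ and $\delta=\pm1$. By Proposition~\ref{prop:rational}, the $\delta$-eigenline of $L(\xi_0,\lambda)$ is spanned by a real polynomial vector $p(\lambda)$ without zeros in $\C$. Let $d$ be its degree. For non-real $\lambda$, the solution with the value $p(\lambda)$ at $(\xi_0,\lambda)$ is a $\delta$-eigenvector of $\sigma$. So its value $\delta\lambda^{-1}G\epsilon\,p(\lambda)$ at $(\xi_0,\lambda^*)$ is a multiple of $p(\lambda^*)$. Hence
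\[
\lambda^dp(\lambda^*)=c\,G\epsilon\,p(\lambda),
\]
and $c$ is a real constant, since both vectors are real polynomials without zeros. Using this relation twice gives $c^2=(-\rho^2)^{d-1}$. So $d=2k+1$ is odd, and $\tilde p=\lambda^{-k}p$ satisfies
\begin{equation}\label{eq:sym}
\tilde p(\lambda^*)=\pm\lambda^{-1}G\epsilon\,\tilde p(\lambda).
\end{equation}
At $\lambda=i\rho$ we have $\lambda^{-1}G\epsilon=L$, so the sign is $\delta$.

\emph{At all points.} On each leaf there is exactly one solution $\Psi$ that equals $\tilde p$ at the points over $\xi_0$. For real $w$ this is because each component contains one such point. For non-real $w$ the two values are consistent by \eqref{eq:sym}. The resulting function $\Psi$ on $\Hb\times\C^\times$ has no zeros, is real for real $\lambda$, and satisfies $\sigma\Psi=\delta\Psi$.

Fix $\xi$. By Lemma~\ref{lem:lax}(iii), $\Psi(\xi,\cdot)$ is locally bounded on $\C^\times$, and it is holomorphic where $w\notin\{\xi,\bar\xi,\xi_0,\bar\xi_0\}$. So it is holomorphic on $\C^\times$. By Lemma~\ref{lem:lax}(iv) it has the same leading term at $\infty$ as $\tilde p$, and then $\sigma\Psi=\delta\Psi$ shows that it is $O(\lambda^{-k})$ at $0$. Taking $\delta=-1$ and $\delta=1$ gives $\phi$ and $\psi$ with (i) and (ii).

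\emph{The determinant.} The function $\det(\phi,\psi)/\lambda$ is locally constant on the leaves, by \eqref{eq:laxc}, and invariant under $\lambda\mapsto\lambda^*$, by (i). So it is a polynomial $2P(w)$ that does not depend on $\xi$. It is not zero, since $\phi$ and $\psi$ belong to different eigenvalues of $L$, and we scale $\psi$ to make $P$ monic. Applying both sides to $\phi$ and $\psi$ shows that
\[
L+I=\frac{\psi\,\phi^T\epsilon}{\lambda P(w)} .
\]
The numerator has no zeros in $\C^\times$. So by Proposition~\ref{prop:rational} the zeros of $P$ are simple and are turning points. At $\infty$ the right side has the exact order $\lambda^{r+s+1-\deg P}$. This exponent is at most $1$ by Proposition~\ref{prop:rational}, and at least $0$ because the trace is $2$.
\end{proof}

\section{Hankel data}\label{sec:hankel}
We now extract a measure from $\phi$ and $\psi$. Its positivity shows that every turning point is a zero of $P$, and that the two possible degrees of $P$ correspond to the two kinds of ends (Proposition~\ref{prop:positive}). Proposition~\ref{prop:rods} is needed only for the detailed form of the theorem.

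\subsection{The measure}
Define $\gamma\in\R$ and real columns $\phi_\infty,\psi_\infty$ by the expansions at $\lambda=\infty$
\begin{equation}\label{eq:expand}
\phi=\lambda w^r\bigl(\phi_\infty+O(w^{-1})\bigr),\qquad
\frac\psi P+\gamma w^{-2r}\phi=\lambda w^{-r-1}\bigl(\psi_\infty+O(w^{-1})\bigr).
\end{equation}
If $\deg P=r+s+1$, then $\gamma=0$. If $\deg P=r+s$, the top coefficients of $\phi$ and $\psi$ are parallel, and $\gamma\ne0$ is the constant for which the leading terms cancel. By Lemma~\ref{lem:lax}(iv), $\phi_\infty$ and $\psi_\infty$ do not depend on $\xi$. Since $\lambda\sim2w$, Proposition~\ref{prop:poly}(iii) gives $\det(\phi_\infty,\psi_\infty)=1$. In this section we use the basis $(e_0,e_1)$ of $\mathfrak t$ in which $(\phi_\infty,\psi_\infty)=I$.

If $P(w_k)=0$, then $\phi$ and $\psi$ are dependent solutions on the sheet $\lambda=\mu_k$. So $\psi=c_k\phi$ there, with a real constant $c_k$, and we put $\omega_k=c_k/P'(w_k)$. If $P(w_k)\ne0$, we put $\omega_k=0$. Let
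\[
\omega=\sum_{k=1}^n\omega_k\delta_{w_k},\qquad \varpi_k=\frac{w_k-\xi}{|w_k-\xi|},\qquad \varpi\omega=\sum_{k=1}^n\varpi_k\omega_k\delta_{w_k}.
\]
By \eqref{eq:squares}, $\varpi_k$ is the value of $t$ at $\lambda=\mu_k$. On the rod $I_j$, $\varpi\omega$ is the measure $\omega_{(j)}$ obtained from $\omega$ by changing the signs of the first $j$ weights.

For a measure $\eta$ with complex weights $\eta_k$, the \emph{Hankel determinant} $H_p(\eta)$ is the determinant of the matrix $\bigl(\sum_k\eta_kw_k^{j+l}\bigr)_{0\le j,l<p}$, with $H_0=1$ and $H_{-1}=0$. This matrix is positive definite if all $\eta_k>0$ and $p\le n$. For a polynomial $q$ with coefficients $q_j$ put
\[
\langle q\rangle_\eta=\sum_k\eta_kq(w_k)+\gamma\,q_{2r-1},\qquad\text{and let}\qquad H^{(\gamma)}_{r+1}(\eta)=\det\bigl(\langle w^{j+l}\rangle_\eta\bigr)_{0\le j,l\le r}.
\]
The upper left $r\times r$ block of the last matrix does not involve $\gamma$. Following \cite{ADN}, we set
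\begin{equation}\label{eq:XY}
\cX=H_r(\varpi\omega),\qquad \cY=H^{(\gamma)}_{r+1}(\varpi\omega)-i\gamma\rho\,\cX,\qquad V_j=\bigl(H_r(\omega_{(j)}),\,H^{(\gamma)}_{r+1}(\omega_{(j)})\bigr).
\end{equation}
Thus $V_j$ is the value of $(\cX,\cY)$ on $I_j$.

\subsection{An orthogonal polynomial}
Write the Gram matrix, for real $x=(x_0,x_1)$, as
\begin{equation}\label{eq:tau}
G(x,x)=W^{-1}|x_1-\tau x_0|^2,\qquad W>0,\qquad\im\tau=-\rho W .
\end{equation}
The row $\theta=(1,\tau)$ is a complex null vector of $G$, and $\theta G\epsilon=i\rho\,\theta$. So the substitution $\lambda\mapsto\lambda^*$ multiplies $\theta\phi$ by $-i\rho/\lambda$ and $\theta\psi$ by $i\rho/\lambda$. In particular these two functions vanish at $i\rho$ and $-i\rho$, respectively. The factors $\lambda-i\rho$ and $\lambda+i\rho$ transform in the same two ways, so
\begin{equation}\label{eq:AB}
\theta\phi=(\lambda-i\rho)B(w),\qquad\theta\psi=(\lambda+i\rho)A(w),
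\end{equation}
with polynomials $A,B$ whose coefficients depend on $\xi$. By \eqref{eq:expand}, $B$ is monic of degree $r$. The first half of the next proof is the classical passage from Pad\'e approximation to orthogonality, as used for instance in \cite{FIK}.

\begin{lemma}\label{lem:formulas}
On $\Hb$ we have $\cY=\tau\cX$ and
\begin{equation}\label{eq:sum}
W=\gamma+\sum_k\omega_k\frac{|B(w_k)|^2}{|w_k-\xi|}.
\end{equation}
\end{lemma}
\begin{proof}
At a zero $w_k$ of $P$ we have $A(w_k)=c_k\varpi_kB(w_k)$. So the residue of $A/P$ at $w_k$ is $\omega_k\varpi_kB(w_k)$. Apply $\theta$ to the second expansion in \eqref{eq:expand} and divide by $\lambda+i\rho$. Since $t=1-i\rho/w+O(w^{-2})$, this gives
\begin{equation}\label{eq:pade}
A/P+\gamma w^{-2r}B=(\tau+i\gamma\rho)\,w^{-r-1}+O(w^{-r-2}).
\end{equation}
By partial fractions, for $j\ge0$ the coefficient of $w^{-j-1}$ on the left is $\langle w^jB\rangle_{\varpi\omega}$. So this number is $0$ for $j<r$ and $\tau+i\gamma\rho$ for $j=r$. In the matrix that defines $H^{(\gamma)}_{r+1}(\varpi\omega)$, replace the last column by the combination of the columns with the coefficients of $B$. The result is $H^{(\gamma)}_{r+1}(\varpi\omega)=(\tau+i\gamma\rho)\cX$, that is, $\cY=\tau\cX$.

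Next multiply $(\phi,\psi)$ from the left by the matrix with the rows $\theta$ and $\bar\theta$, which has the determinant $2i\rho W$. Let $\bar A,\bar B$ be the polynomials with the conjugate coefficients. Taking determinants and using \eqref{eq:squares} gives
\[
2i\rho W\,P=(w-\xi)B\bar A-(w-\bar\xi)A\bar B .
\]
At $w=\xi$ this says that $W=-(A\bar B/P)(\xi)$. The function $A\bar B/P$ tends to $-\gamma$ at infinity, by \eqref{eq:pade}, and has the residues $\omega_k\varpi_k|B(w_k)|^2$. Its partial fraction expansion at $w=\xi$ is \eqref{eq:sum}.
\end{proof}

\subsection{Positivity and the rod lines}
\begin{proposition}\label{prop:positive}
All weights $\omega_1,\dots,\omega_n$ are positive, so $P=\prod_{k=1}^n(w-w_k)$. If the end is ALE, then $\gamma=0$ and $s=n-1-r$. If it is ALF or AF, then $\gamma>0$, $s=n-r$ and $\ell_\infty=\R e_1$.
\end{proposition}
\begin{proof}
For a real column $\Psi$, \eqref{eq:tau} gives $|\theta\Psi|^2/W=\Psi^T(\adj G)\Psi$. Hence, by \eqref{eq:AB},
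\[
\frac1W=\phi_\infty^T(\adj G)\phi_\infty,\qquad\frac{|B(w_k)|^2}W=\frac{\phi^T(\adj G)\phi}{\lambda^2+\rho^2}\quad\text{at either root $\lambda$ of $w_k$}.
\]
Let $\xi$ tend to a point $z$ of a rod $I_j$, and take the root that tends to $2(w_k-z)$. Let $v=(v_0,v_1)$ and $f$ be as in Lemma~\ref{lem:rod}. Then $\adj G\to f\,vv^T$. By Lemma~\ref{lem:axis}, $v^T\phi/\lambda$ tends to a real number $C_k$ that is constant along $I_j$. So \eqref{eq:sum}, divided by $W$, gives
\begin{equation}\label{eq:sumrod}
\frac1{f(z)}=\gamma v_0^2+\sum_k\frac{\omega_kC_k^2}{|w_k-z|}\qquad(z\in I_j).
\end{equation}
At an end point $w_k$ of $I_j$ the left side tends to $+\infty$, so $\omega_k>0$. Every turning point is the end point of a rod, so $\deg P=n$, and in particular $r\le n$.

By Lemma~\ref{lem:formulas}, $(\cX,\cY)$ is null for $G$. On $I_j$ it is real and $G$ is semi-definite, so
\begin{equation}\label{eq:Vin}
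V_j\in\ell_j .
\end{equation}
The first component of $V_n$ is $(-1)^rH_r(\omega)\ne0$. So $v_0\ne0$ for $j=n$, and letting $z\to\infty$ in \eqref{eq:sumrod} shows that $\gamma\ge0$.

If $\gamma=0$, then $f\to\infty$ along $I_n$, and by \ref{E2} the end is neither ALF nor AF. If $\gamma>0$, then $|X_{e_1}|^2=1/W\le1/\gamma$ by \eqref{eq:sum}. So by \ref{E1} the end is not ALE, and $e_1\in\ell_\infty$. The values of $s$ follow from the definition of $\gamma$.
\end{proof}

\begin{proposition}\label{prop:rods}
The vector $V_j$ spans $\ell_j$, and $r$ is the degree index. The end is AF if and only if $H_{r+1}(\omega)=\gamma^2H_{r-1}(\omega)$.
\end{proposition}
\begin{proof}
\emph{The rod lines.} By \eqref{eq:Vin} we must show that $V_j\ne0$. Suppose that $H_r(\omega_{(j)})=0$, and consider the form $\langle pq\rangle=\langle pq\rangle_{\omega_{(j)}}$ on real polynomials of degree at most $r$. There is a polynomial $q\ne0$ of degree less than $r$ that is orthogonal to all polynomials of degree less than $r$. For any such $q$ and for $z\in I_j$,
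\[
\langle(w-z)q^2\rangle=\sum_k\omega_k|w_k-z|\,q(w_k)^2+\gamma\,q_{r-1}^2>0,
\]
because $\deg q<n$. So $\langle w^rq\rangle\ne0$. An element $p$ of the kernel of the form is orthogonal to $q$, and therefore has degree less than $r$. If $p\ne0$, the same inequality would give $\langle w^rp\rangle\ne0$. So the kernel is zero, and $H^{(\gamma)}_{r+1}(\omega_{(j)})\ne0$.

\emph{The sense of rotation.} Changing one weight changes a Hankel matrix by a matrix of rank one, so the Hankel determinants are affine in each weight. As $\xi$ tends vertically to $w_j$ we have $\varpi_j=-i$, and hence $(\cX,\cY)\to\frac{1-i}2(V_{j-1}+iV_j)$. Since $\im(\bar\cX\cY)=|\cX|^2\im\tau\le0$, we get $\det(V_{j-1},V_j)\le0$. The inequality is strict, as $\ell_{j-1}\ne\ell_j$.

\emph{The degree index.} Interpolate linearly between consecutive $\omega_{(j)}$ to obtain measures $\omega_{(x)}$, $0\le x\le n$, and define $V_x$ as in \eqref{eq:XY}. Then $V_x$ runs along the polygon $V_0V_1\cdots V_n$. So $V_x\ne0$, and the line $\R V_x$ performs the strictly clockwise motion of \S\ref{subsec:rods}. It equals $\R e_1$ for finitely many $x$, namely those for which the $r\times r$ Hankel matrix of $\omega_{(x)}$ is singular.

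This matrix decreases from a positive definite to a negative definite one, so each of its $r$ ordered eigenvalues vanishes exactly once. No two vanish together, for then the $(r+1)\times(r+1)$ matrix would be singular too, and $V_x=0$. So the line passes through $\R e_1$ exactly $r$ times. For $\gamma>0$ this is the claim. For $\gamma=0$, write $H_p=H_p(\omega)$. Then $V_0=(H_r,H_{r+1})$ has positive components and $V_n=(-1)^r(H_r,-H_{r+1})$. So the total angle is $r\pi+2\arctan(H_{r+1}/H_r)$, which lies between $r\pi$ and $(r+1)\pi$.

\emph{The outer rods.} We have $H^{(\gamma)}_{r+1}(-\omega)=(-1)^{r+1}H^{(-\gamma)}_{r+1}(\omega)$, and the part of $H^{(\gamma)}_{r+1}(\omega)$ that is even in $\gamma$ is $H_{r+1}-\gamma^2H_{r-1}$. Hence
\[
\det(V_0,V_n)=2(-1)^{r+1}H_r\,\bigl(H_{r+1}-\gamma^2H_{r-1}\bigr).
\]
For ALE this is not zero, and otherwise the last assertion follows from \ref{E2}.
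\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
We state the detailed form of Theorem~\ref{thm:main}, and prove both by assembling the dressing matrix from $\phi$ and $\psi$.

\begin{theorem}[{detailed form, \cite[\S10]{ADN}}]\label{thm:full}
Let $(M,g)$ be as in Theorem~\ref{thm:main}. Its end is ALE, ALF$^\pm$ or AF$_\beta$. Let $r$ be its degree index.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If the end is ALE, then $g$ is a soliton on $\R^4$ of the form \textup{(I)}, with $2m+1$ poles, where $m=\max(r,n-1-r)$.
\item If the end is ALF or AF, then $g$ is a soliton on $\R^3\times S^1$ of the form \textup{(II)}, with $2m$ poles, where $m=\max(r,n-r)$. A BZ parameter equals $\pm1$ exactly when its pole is a phantom soliton.
\end{enumerate}
In both cases there is one pole at each turning point, and the others are phantom solitons.

Moreover, there are a measure $\omega$ with a positive weight at each turning point and a number $\gamma$, zero in case \textup{(a)} and positive in case \textup{(b)}, with the following properties. In a suitable basis, and in the notation \eqref{eq:XY}, the rod line $\ell_j$ is spanned by $V_j$, and
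\begin{equation}\label{eq:closed}
G(x,x)=\rho\,\frac{|\cX x_1-\cY x_0|^2}{\im(\cX\bar\cY)} .
\end{equation}
In case \textup{(b)} the end is AF exactly when the total NUT charge $\bigl(\gamma^2H_{r-1}(\omega)-H_{r+1}(\omega)\bigr)/(2H_r(\omega))$ vanishes.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:full}]
The type of the end is given by Proposition~\ref{prop:grad}. Let $\phi,\psi,r,s$ be as in Proposition~\ref{prop:poly}, and put $m=\max(r,s)$ and $N=n+|r-s|$. By Proposition~\ref{prop:positive}, $N=2m+1$ for an ALE end and $N=2m$ otherwise. Accordingly we take $G_0$, $\Psi_0$ and $\lambda_k$ from (I) or from (II). Below, $\doteq$ means equality up to a non-zero real factor that is independent of $\xi$ and $\lambda$.

\emph{Equal degrees.} Choose distinct points $w_{n+1},\dots,w_N$ of the axis, different from the turning points. Multiply whichever of $\phi,\psi$ has the lower degree by $\prod_{k>n}(w-w_k)$. In case (II) also multiply $\psi$ by $-1/\gamma$, so that by \eqref{eq:expand} the top coefficients agree. The new solutions $\hat\phi,\hat\psi$ are still eigenvectors of $\sigma$, and both have exponents in $[-m,m+1]$. Put
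\[
\Psi=(u_1,u_2),\qquad u_1=\pm(\hat\psi-\hat\phi),\qquad u_2=\hat\psi+\hat\phi,\qquad\hat P=\prod_{k=1}^N(w-w_k),
\]
with a sign to be chosen. Then $\det\Psi\doteq\lambda\hat P(w)$. By Proposition~\ref{prop:poly}(i) and the identity $\hat\phi\hat\psi^T-\hat\psi\hat\phi^T=\det(\hat\phi,\hat\psi)\,\epsilon$,
\begin{equation}\label{eq:quad}
\Psi(\lambda^*)\diag(-1,1)\Psi(\lambda)^T=2\lambda^{-1}G\epsilon\,\bigl(\hat\psi\hat\phi^T-\hat\phi\hat\psi^T\bigr)\doteq\hat P(w)\,G .
\end{equation}

\emph{The dressing matrix.} The matrix $\Theta=\lambda^m\Psi\Psi_0^{-1}$ is a polynomial in $\lambda$ of degree at most $N$. In case (I) this is clear. In case (II), $u_1$ has exponents in $[-m,m]$, and hence so does $u_2/\lambda$, because $u_2=\pm\sigma u_1$. Since $\det\Theta\doteq\lambda^N\hat P(w)$ has degree $2N$, the coefficient of $\lambda^N$ in $\Theta$ is invertible. By Lemma~\ref{lem:lax}(iv) it does not depend on $\xi$. Choose the sign in $u_1$ so that its determinant is positive. After a change of basis of determinant $1$ and a constant rescaling of $\Psi$, this coefficient is $I$. So
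\[
\chi(\lambda)=\Theta(\lambda)\Big/\prod_{k=1}^N(\lambda-\lambda_k)
\]
equals $I$ at infinity and has at most simple poles, at the $\lambda_k$.

On the sheet $\lambda=\lambda_k$ the matrix $\Psi$ is singular, and it is not zero, since at most one of $\hat\phi,\hat\psi$ vanishes. Its columns are solutions, so the linear relation between them has constant coefficients. Hence $\Psi$ is there the product of a non-zero column and a constant real row $\sm^0_k\ne0$. So the residue of $\chi$ at $\lambda_k$ has the form $\sn_k\sm_k$, with $\sn_k\ne0$ and $\sm_k=\sm_k^0\Psi_0(\lambda_k)^{-1}$.

In both cases $\Psi_0(\lambda^*)\diag(-1,1)\Psi_0(\lambda)^T=\pm G_0$. Also $(\lambda-\lambda_k)(\lambda^*-\lambda_k)=-2\lambda_k(w-w_k)$. So \eqref{eq:quad} becomes
\[
\chi(\lambda^*)\,G_0\,\chi(\lambda)^T\doteq\frac{\rho^{2m}}{\prod_k\lambda_k}\,G .
\]
By Lemma~\ref{lem:dress}, $\Gamma$ is invertible at every point of $\Hb$, and $G$ has the form \eqref{eq:normal}. This proves Theorem~\ref{thm:main}.

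\emph{The data.} In case (II) we have $u_2=b_ku_1$ on the sheet $\lambda=\lambda_k$. So $b_k=\pm1$ exactly when $\hat\phi$ or $\hat\psi$ vanishes there, that is, when $k>n$. The statements on $r$, $m$, $\omega$, $\gamma$, the rod lines and the NUT charge are Propositions~\ref{prop:positive} and~\ref{prop:rods}. Finally, $\im\varpi_k<0$ on $\Hb$, so the $r\times r$ Hankel matrix of $\varpi\omega$ has a negative definite imaginary part, and $\cX\ne0$. Thus $\tau=\cY/\cX$ by Lemma~\ref{lem:formulas}, and \eqref{eq:tau} is \eqref{eq:closed}.
\end{proof}

\section{Examples}\label{sec:examples}
The following examples illustrate the construction and play no part in the proofs.

\emph{Flat $\R^3\times S^1$.} For $G=\diag(1,\rho^2)$, the involution $\sigma$ exchanges the solutions $(1,0)^T$ and $(0,\lambda)^T$. So $L=\bigl(\begin{smallmatrix}0&1/\lambda\\ \lambda&0\end{smallmatrix}\bigr)$, and \eqref{eq:key} is an equality for imaginary $\lambda$. The estimate is therefore sharp.

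\emph{Gibbons--Hawking metrics.} If $r=0$, then $B=1$, and \eqref{eq:sum} is the potential $W=\gamma+\sum_k\omega_k/|w_k-\xi|$ of a Gibbons--Hawking metric with collinear centres. For $\R^4$, with $G=\diag(\mu_1,\rho^2/\mu_1)$, one can take $\phi=(\lambda-\mu_1,\lambda-\mu_1^*)^T$ and $\psi=\frac12(\mu_1-\lambda,\lambda-\mu_1^*)^T$. Then $\omega_1=\frac12$ and $\gamma=0$.

\emph{Euclidean Schwarzschild.} For $G=\diag(\mu_1/\mu_2,\rho^2\mu_2/\mu_1)$, the involution exchanges the solutions
\[
p_1=\lambda^{-1}(\lambda-\mu_1)(\lambda-\mu_2^*)\,(1,0)^T,\qquad p_2=(\lambda-\mu_1^*)(\lambda-\mu_2)\,(0,1)^T .
\]
So $\phi=p_2-p_1$, $\psi=-\frac14(p_1+p_2)$ and $r=s=1$. One finds $\gamma=\frac14$ and $\omega_1=\omega_2=1/(4(w_2-w_1))$. Hence $H_2(\omega)=\frac1{16}=\gamma^2$, as Proposition~\ref{prop:rods} requires for an AF end.

\section*{Computation and the use of an AI assistant}
This paper was written by an AI assistant, Claude (Anthropic). No step of the proof relies on a computer calculation.

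\end{document}
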